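\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sq}{{\sf q}}
\newcommand{\B}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\E}{\mathbb E}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}

\title{Variable-Length Balancing Schemes with\\ Optimal Redundancy in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

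\begin{abstract}
We construct a scheme with variable-length prefixes that encodes messages into length-$n$ words of weight $n/2+\sq$, and whose average redundancy exceeds the minimum $n-\log\binom{n}{n/2+\sq}$ by $O(1/n)$. Encoding and decoding take $O(n)$ bit operations in the worst case. Both bounds hold uniformly over all $\sq$. For constant $\sq$, the redundancy is $\frac12\log n+0.326$, where Dao, Kiah and Nguyen obtained the additive constants $0.526$ for $\sq=0$ and $2.526$ for $\sq>0$. The scheme rests on an enumeration of constant-weight words that runs in linear time on all but a fraction $2^{-n^{\Omega(1)}}$ of them. We also treat non-binary alphabets, and we show that the additive constant of the Immink--Weber scheme is $0.359$.
\end{abstract}

\section{Introduction}

A binary word of even length $n$ is {\em $\sq$-balanced} if it has exactly $n/2+\sq$ ones, and {\em balanced} if $\sq=0$. Codes made of such words are used in recording systems and in DNA-based storage. The task is to encode arbitrary data into these words quickly and with few redundant bits; MacWilliams and Sloane list efficient constant-weight encoding as Research Problem~17.3 in~\cite{MS}. For constant $\sq$, at least $\frac12\log n+0.326$ redundant bits are needed.\footnote{Logarithms are binary. Decimal constants are rounded, and such expressions are understood up to an additive $o(1)$.}

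Knuth~\cite{Knuth} balances a message in linear time by complementing an initial segment, and sends the length of that segment in a prefix of $\log n$ bits. Skachek and Immink~\cite{SI} extended this to $\sq>0$. Prefixes of variable length do better on average. Weber and Immink~\cite{WI} reached $\frac12\log n+0.916$ for $\sq=0$, and in~\cite{IW} they proposed a scheme that is numerically closer to the optimum. Dao, Kiah and Nguyen~\cite{DKN} generalized the latter to constant $\sq$ (their Scheme~A) and left its asymptotic redundancy undetermined. For a variant (their Scheme~B), they proved the additive constants $0.526$ for $\sq=0$ and $2.526$ for $\sq>0$. Their open problems include weights with $\sq$ growing with $n$, and non-binary alphabets.

Other methods handle every weight with little or no loss, but need superlinearly many bit operations. Enumerative coding~\cite{Schalkwijk} loses nothing, and Ryabko~\cite{Ryabko98} implemented it in time $n\,\mathrm{polylog}\,n$. Arithmetic coding~\cite{Ramabadran} performs arithmetic on $\Theta(\log n)$-bit registers for every symbol; a recent general version~\cite{Ryabko26} loses at most three bits and takes $O(n\log^3n)$ bit operations. For the related problem of sampling a constant-weight word, Bodini and Durand~\cite{BD} recently obtained $O(n)$ bit operations on average, using $1+O(1/\log n)$ times the minimum number of random bits. For balanced words, that bound allows an excess of order $n/\log n$.

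In this work, we attain optimal redundancy and linear bit complexity together, for every weight. Instead of flipping bits, we run backwards the iterated von Neumann extractor of Peres~\cite{Peres}. The underlying decomposition is known: see Pae~\cite{Pae} and, closest to our work, Garivier~\cite{Garivier}. Garivier studies the full recursion as a bijection computable in time $O(n\log n)$, and uses the Cauchy--Schwarz and H\"older inequalities to show that the information not extracted has a description of length $O(n^{0.793}\log n)$. We also borrow the use of rounded cardinalities from floating-point enumerative coding~\cite{Immink97,TER} and from succinct data structures~\cite{Patrascu}. The new ingredient is a worst-case contraction inequality for $\sqrt{ab}$, where $a$ and $b$ count zeros and ones. (This quantity is modelled on the Bhattacharyya parameter of polar coding~\cite{Arikan}.) The inequality controls the data movement, the arithmetic and the rounding loss of the whole recursion.

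The next section fixes the model and states the results.

\section{Preliminaries}

We write $[M]=\{0,1,\ldots,M-1\}$ and identify $\{0,1\}^d$ with $[2^d]$. For even $n$ and an integer $\sq$ with $|\sq|\le n/2$, let $\B(n,\sq)$ be the set of $\sq$-balanced words of length $n$, and put $N=|\B(n,\sq)|$. {\em Time} means the number of steps of a deterministic multitape Turing machine. The machine receives the length and the weight with its input and has no precomputed tables.

\begin{definition}[{\cite{DKN}}]
An {\em $(n,k,\rho;\sq)$-variable-length balancing scheme} is an injective encoder $\bx\mapsto(\bc,\bp)$, with $\bx\in\{0,1\}^k$ and $\bc\in\B(n,\sq)$, together with its decoder. We call $\bp$ the {\em prefix}. The {\em average redundancy} is $\rho=n-k+\E|\bp|$, where $\bx$ is uniform.
\end{definition}

As in~\cite{IW,DKN}, an index into a list of $g$ entries is charged $\log g$ bits, without rounding. We call a scheme {\em integral} if all its prefix lengths are whole numbers. Since the receiver must find the end of the prefix, we require the prefixes used with each $\bc$ to satisfy Kraft's inequality. Hence
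\begin{equation}\label{eq:kraft}
\sum_{\bx}2^{-|\bp(\bx)|}\le N,
\end{equation}
and Jensen's inequality gives $\rho\ge\rho^*(n,\sq)\triangleq n-\log N$. For constant $\sq$, Stirling's formula gives
\[
\rho^*(n,\sq)=\tfrac12\log n+\tfrac12\log\tfrac\pi2+O(1/n),\qquad \tfrac12\log\tfrac\pi2\approx0.326 .
\]
The result that we improve is the following.

\begin{theorem}[{\cite{DKN}}]
For constant $\sq\ge0$, Scheme~B is a linear-time $(n,n-1,\rho_B;\sq)$-variable-length balancing scheme, with $\rho_B\le\frac12\log n+2.526$ if $\sq>0$ and $\rho_B=\frac12\log n+0.526$ if $\sq=0$.
\end{theorem}

\subsection{Our Contributions}

Below, $\eta\in(0,1/6]$ is an absolute constant, chosen in Section~\ref{sec:enum}, and $\epsilon=2^{-\ceil{n^\eta}}$.

\begin{enumerate}[(I)]
\item In Section~\ref{sec:scheme}, we present Scheme~D and an integral variant. Table~\ref{table} compares Scheme~D with earlier work.

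\begin{theorem}\label{thm:main}
Let $n$ be even and $|\sq|\le n/2$.
\begin{enumerate}[(i)]
\item Scheme~D is an $(n,n-1,\rho_D;\sq)$-variable-length balancing scheme with
\[
\rho_D\le\rho^*(n,\sq)+\log(1+1/n)+\log(1+\epsilon)=\rho^*(n,\sq)+O(1/n).
\]
\item Scheme~D$'$ is an integral scheme with the same message length. Its average redundancy is within $2\epsilon$ of the minimum over all integral schemes, and is at most $\rho^*(n,\sq)+0.087+2\epsilon$.
\end{enumerate}
Both schemes encode and decode in worst-case time $O(n)$. The implied constants do not depend on $\sq$.
\end{theorem}

\item Both schemes use the following enumeration, which we construct in Section~\ref{sec:analysis}. Here $n$ need not be even.

\begin{theorem}\label{thm:enum}
For $0\le w\le n$ and $N=\binom nw$, there are a bijection $\Psi$ from $[N]$ to the words of length $n$ and weight $w$, and an integer $M$ with $M\le N\le(1+\epsilon)M$, such that the following hold.
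\begin{enumerate}[(i)]
\item $M=K2^e$, where $K$ has $O(n^\eta)$ bits, and $K$ and $e$ are computed in time $O(n)$.
\item For $X<M$, each of $X$ and $\Psi(X)$ is computed from the other in time $O(n)$.
\item For $X\ge M$, the same holds in time $n^{O(1)}$.
\end{enumerate}
In particular, $\Psi$ and $\Psi^{-1}$ take average time $O(n)$.
\end{theorem}

\item In Section~\ref{sec:nonbinary}, we extend the linear-time encoder to balanced words and constant-composition words over any fixed alphabet.

\item In Section~\ref{sec:schemeA}, we determine the asymptotic redundancy of Scheme~A. For $\sq=0$ this is the Immink--Weber scheme, which turns out to stay $0.033$ bits above the optimum.
\end{enumerate}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
Scheme & Range of $\sq$ & Redundancy & Bit operations\\
\hline
Knuth~\cite{Knuth}, Skachek--Immink~\cite{SI} & constant & $\log n+O(1)$ & $O(n)$\\
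Scheme B~\cite{DKN} & constant & $\le\frac12\log n+2.526$ & $O(n)$\\
Scheme B~\cite{DKN} & $0$ & $\frac12\log n+0.526$ & $O(n)$\\
Immink--Weber~\cite{IW}, by Proposition~\ref{prop:A} & $0$ & $\frac12\log n+0.359$ & $O(n)$\\
Fast enumeration~\cite{Ryabko98} & all & $\rho^*$ & $n\,\mathrm{polylog}\,n$\\
Arithmetic coding~\cite{Ryabko26} & all & $\rho^*+O(1)$ & $O(n\log^3n)$\\
\hline
Scheme D & all & $\rho^*+O(1/n)$ & $O(n)$\\
\hline
\end{tabular}
\caption{Redundancy and complexity. For constant $\sq$, $\rho^*=\frac12\log n+0.326$.}
\label{table}
\end{table}

\section{An Optimal Variable-Length $\sq$-Balancing Scheme}\label{sec:scheme}

A word has {\em type} $v=(a,b)$ if it has $a$ zeros and $b$ ones. Let $\cS(v)$ be the set of these words and $N(v)=\binom{a+b}{a}$. The type is {\em trivial} if $ab=0$.

To {\em split} a word $\bc$ of nontrivial type, cut it into consecutive pairs, leaving over the last symbol if the length is odd. Let $\by$ list the modulo-two sums of the pairs, let $\bff$ list the first symbols of the unequal pairs, and let $\bz$ list the first symbols of the equal pairs. If there are $d$ unequal pairs, then $d$ lies in
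\[
D(v)=\{0\le d\le\min(a,b): (a-d)(b-d)\text{ is even}\},
\]
and the numbers of pairs $00$ and $11$ are $u_0=\floor{(a-d)/2}$ and $u_1=\floor{(b-d)/2}$. Thus $\by$ and $\bz$ have the types
\[
v'_d=(u_0+u_1,d)\quad\text{and}\quad v''_d=(u_0,u_1).
\]
A leftover symbol is $0$ exactly when $a-d$ is odd, so it is determined by $v$ and $d$. Conversely, any $\bff,\by,\bz$ with these parameters can be {\em merged} into a word of type $v$. Splitting is therefore a bijection (compare~\cite{Pae,Garivier})
\begin{equation}\label{eq:split}
\cS(v)\longrightarrow\bigsqcup_{d\in D(v)}[2^d]\times\cS(v'_d)\times\cS(v''_d).
\end{equation}

In Section~\ref{sec:analysis} we define integers $M(v)\le N(v)$ that are close to $N(v)$ and have few significant bits. We then obtain an injection $\psi_v:[M(v)]\to\cS(v)$ as follows.

\medskip
\noindent{\bf Procedure $\psi_v$}\\
\hspace*{5mm}{\sc Input}: $X\in[M(v)]$\\
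\hspace*{5mm}{\sc Output}: $\bc\in\cS(v)$
\begin{enumerate}[(I)]
\item If $v$ is trivial, return the only word of type $v$.
\item Use the leading bits of $X$ to select $d$, and cut what remains into $(\bff,X',X'')\in[2^d]\times[M(v'_d)]\times[M(v''_d)]$ (Lemma~\ref{lem:dispatch}).
\item Merge $\bff$, $\by=\psi_{v'_d}(X')$ and $\bz=\psi_{v''_d}(X'')$.
\end{enumerate}
\medskip

For $v=(n/2-\sq,n/2+\sq)$, Theorem~\ref{thm:enum} will hold with $M=M(v)$ and with $\Psi=\psi_v$ on $[M]$. Note that $M\le N\le2^{n-1}$. Put $h=\min\{n-1,\ceil{\log M}+\ceil{\log n}\}$.

\medskip
\noindent{\bf Scheme D}: An $(n,n-1,\rho_D;\sq)$-balancing scheme\\
\hspace*{5mm}{\sc Input}: $\bx\in\{0,1\}^{n-1}$\\
\hspace*{5mm}{\sc Output}: $\bc\in\B(n,\sq)$ and a prefix $\bp$
\begin{enumerate}[(I)]
\item Read the first $h$ bits of $\bx$ as an integer, and write it as $jM+X$ with $X\in[M]$.
\item Set $\bc\gets\Psi(X)$.
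\item Let $g(X)=\ceil{(2^h-X)/M}$. The prefix is the index $j\in[g(X)]$, followed by the last $n-1-h$ bits of $\bx$.
\end{enumerate}
\medskip

The decoder obtains $X$ and $g(X)$ from $\bc$, and then reads the prefix.

{\bf Scheme D$'$} uses a truncated binary code in place of the division. Let $s=\floor{\log M}$, and read the first $s$ bits of $\bx$ as an integer $X_0$. If $X_0<M-2^s$, read one more bit $b$ and set $X=X_0+b2^s$; otherwise set $X=X_0$. The codeword is $\Psi(X)$, and the prefix is the unread part of $\bx$. The decoder recovers $X_0=X\bmod 2^s$, and hence knows the length of the prefix.

\subsection{Instructive Example}

Let $n=8$ and $\sq=2$, so that $v=(2,6)$. We ignore rounding and take every $M(\cdot)$ equal to $N(\cdot)$. In~\eqref{eq:split}, the value $d=0$ accounts for $1\cdot1\cdot4=4$ words and $d=2$ for $4\cdot6\cdot1=24$ words.

The message $\bx=1001011$ represents $75=2\cdot28+19$. So $X=19$, $j=2$ and $g(X)=4$, which gives $\bp=10$. Since $19\ge4$, we select $d=2$ and cut the remainder $15$ into $\bff=11$, $X'=3$ and $X''=0$. The recursive calls, for the types $(2,2)$ and $(0,2)$, return $\by=0110$ and $\bz=11$. Merging gives $\bc=11\,10\,10\,11$.

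\subsection{Average Redundancy Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:enum}]
(i) Put $G=2^h/M$. The $M$ numbers $g(X)$ have mean $G$ and differ by at most one, so $\sum_Xg(X)^2\le M(G^2+1/4)$. The value $X$ occurs with probability $g(X)/2^h$. By Jensen's inequality,
\[
\rho_D=n-h+\E\log g(X)\le n-h+\log\frac{M(G^2+1/4)}{2^h}=n-\log M+\log\Big(1+\frac1{4G^2}\Big).
\]
Since $M\le\binom n{n/2}\le2^n/\sqrt n$, we have $G\ge\min\{2^{n-1}/M,n\}\ge\sqrt n/2$. Together with $N\le(1+\epsilon)M$, this gives the bound.

As $M=K2^e$, the division in Step~(I) and the computation of $g(X)$ need only copying, comparison, and arithmetic on numbers of $h-e=O(n^\eta)$ bits. So does the decoder's computation of $jM+X$. The time is therefore $O(n)$.

(ii) Scheme~D$'$ reads $s+(M-2^s)/2^s$ bits on average, so its redundancy is $\rho_{D'}=n-s+1-M/2^s$. Now consider any integral scheme, with message length $k$. Since $2^i\ge1+i$ for all integers $i$, every prefix satisfies $|\bp|\ge k-s+1-2^{k-s-|\bp|}$. Averaging and using~\eqref{eq:kraft}, we find that its redundancy is at least
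\[
n-s+1-N/2^s\ge\rho_{D'}-2\epsilon .
\]
Finally, $\log y-(y-1)<0.087$ for $1\le y\le2$. With $y=M/2^s$, this gives $\rho_{D'}\le n-\log M+0.087\le\rho^*(n,\sq)+0.087+2\epsilon$. The time bound is immediate.
\end{proof}

\section{Analysis using the Peres Recursion}\label{sec:analysis}

In this section, all types have length at most $n$. We fix an integer precision $t\ge\log(24n)$ and put $\delta=2^{-t}$. For $v=(a,b)$, define
\[
Z(v)=\sqrt{ab}.
\]
If $v$ is nontrivial, with length $\ell=a+b$ and $m=\min(a,b)$, then
\begin{equation}\label{eq:Z}
1\le m\le Z(v)\le n/2,\qquad m\ell\le2Z(v)^2,\qquad\log N(v)\le3Z(v).
\end{equation}
The last bound holds because $N(v)=\sum_j\binom aj\binom bj\le\sum_j(Z(v)^j/j!)^2\le\exp(2Z(v))$.

\subsection{Size of the Recursion Tree}

Split a word, then split $\by$ and $\bz$, and continue until all types are trivial. Lengths at least halve at each step, so this ends. The nontrivial words encountered are the nodes of the {\em tree} of the word.

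\begin{lemma}\label{lem:contract}
Let $v$ be nontrivial and $d\in D(v)$. Write $Z,Z',Z''$ for $Z(v),Z(v'_d),Z(v''_d)$. Then
\begin{equation}\label{eq:contract}
Z'+Z''\le\tfrac{\sqrt3}2Z\quad\text{and}\quad Z'^{\,5/6}+Z''^{\,5/6}\le\theta Z^{5/6},
\end{equation}
where $\theta=(2^{-5/7}+4^{-5/7})^{7/12}<1$. Consequently, over the nodes $\nu$ of the tree of any word of length at most $n$,
\[
\sum_\nu Z(\nu)=O(n)\quad\text{and}\quad\sum_\nu Z(\nu)^{5/6}=O(n^{5/6}).
\]
\end{lemma}

\begin{proof}
We have
\[
Z^2=ab\ge(2u_0+d)(2u_1+d)\ge2d(u_0+u_1)+4u_0u_1=2Z'^2+4Z''^2 .
\]
By Cauchy--Schwarz, $Z'+Z''\le(\frac12+\frac14)^{1/2}Z$. H\"older's inequality with exponents $12/5$ and $12/7$ gives
\[
Z'^{\,5/6}+Z''^{\,5/6}=2^{-5/12}(2Z'^2)^{5/12}+4^{-5/12}(4Z''^2)^{5/12}\le\theta Z^{5/6}.
\]
Here $2^{-5/7}<0.61$ and $0.61+0.61^2<1$, so $\theta<1$. By~\eqref{eq:contract}, the contributions of successive levels of the tree to either sum decrease geometrically.
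\end{proof}

The length of a word can be much larger than $Z(v)$. We therefore store $\bc$, $\by$ and $\bz$ in {\em run-length form}, which consists of the first symbol and the binary expansions of the run lengths.

\begin{lemma}\label{lem:runs}
For a word of nontrivial type $v$ in run-length form, splitting and merging take time $O(Z(v))$. In particular, all the words involved occupy $O(Z(v))$ bits.
\end{lemma}

\begin{proof}
A leftover symbol is removed or restored in time $O(\log\ell)$, which is $O(Z(v))$ by~\eqref{eq:Z}. Group the pairs of $\bc$ into {\em items}. Each unequal pair is an item of size one. Each maximal stretch of pairs $00$, or of pairs $11$, is an item whose size is its number of pairs. At most $m$ items contain the minority symbol (either symbol, if $a=b$), and no two of the other items are adjacent. So there are at most $2m+1$ items, and their sizes $\ell_i$ satisfy
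\[
\sum_i(1+\log\ell_i)\le2\sum_i\sqrt{\ell_i}\le2\sqrt{(2m+1)\ell/2}=O(Z(v)).
\]
It suffices to spend amortized time $O(1+\log\ell_i)$ on item $i$.

A run of $\bc$ consists of at most one stretch and at most two halves of unequal pairs. Hence one pass converts between $\bc$ and its list of items within this time. The run lengths of $\by$ and $\bz$ are sums of item sizes, so to split we add each $\ell_i$ to at most two counters. To merge, we keep the unread lengths of the current runs of $\by$ and $\bz$ in two counters. In a run of ones of $\by$, we output an unequal pair given by the next bit of $\bff$, and decrement the first counter. In a run of zeros, the size of the next item is the smaller counter, and we subtract it from both.

Keep each counter on its own tape, without leading zeros, with the head at the least significant bit. A comparison takes time proportional to the length of the shorter counter. Adding a $j$-bit number takes time $O(j)$, plus $O(1)$ for each further step of the carry. Each such step destroys a one, and an addition creates at most $j+1$ ones. Likewise, in a subtraction, each further borrow step and each erasure of a leading zero destroys a zero, and at most $j+1$ zeros are created. The zeros initially present are paid for when the counter is loaded. So each operation has amortized cost $O(j)$.
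\end{proof}

Next, we show that few values of $d$ matter. A uniform word of nontrivial type $v$ has $\mu=\floor{\ell/2}\cdot2ab/(\ell(\ell-1))$ unequal pairs on average. Let
\[
W(v)=\{d\in D(v):|d-\mu|\le4\sqrt{mt}\},\quad\text{so that}\quad|W(v)|\le8\sqrt{Z(v)t}+1 .
\]

\begin{lemma}\label{lem:window}
For nontrivial $v$, we have $\sum_{d\in W(v)}2^dN(v'_d)N(v''_d)\ge(1-\delta)N(v)$.
\end{lemma}

\begin{proof}
Generate a uniform word by drawing the positions of the $m$ minority symbols one at a time, without replacement. Given the earlier draws, the outcomes that follow two values $p,p'$ of the next draw are matched by the transposition of $p$ and $p'$. Matched words differ in at most two positions, so their values of $d$ differ by at most two. Thus the Doob martingale of $d$ has $m$ increments, each bounded by two. Azuma's inequality gives $\Pr(d\notin W(v))\le2\exp(-16mt/(8m))\le\delta$. Now apply~\eqref{eq:split}.
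\end{proof}

\subsection{Rounded Cardinalities}

Call a nonnegative number {\em short} if it is given as $K2^e$, where the integers $K$ and $e$ have $O(t)$ bits. For a short integer, we take $K$ odd or zero, and $e\ge0$. The ceiling of a short number is short.

A short approximation of $N(v)$ with relative error $\delta/8$ can be computed in time $t^{O(1)}$. Indeed, it suffices to compute $\ln x!$ for $x\le n$ with absolute error $2^{-s}$, for some $s=O(t)$. If $x\le s$, we compute $x!$ exactly. If $x>s$, we take $s$ terms of Stirling's series; the remainder is bounded by the first omitted term, which is less than $(s/(\pi x))^{2s}<\pi^{-2s}$. Bernoulli numbers, $\pi$, $\ln$ and $\exp$ are computable in time polynomial in the precision~\cite[Ch.~4]{BZ}.

Since $24Z(v)\delta\le1/2$, we can therefore fix a deterministic procedure that, for nontrivial $v$, computes in time $t^{O(1)}$ a short number $L(v)>0$ with
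\begin{equation}\label{eq:L}
(1-24Z(v)\delta)N(v)\le L(v)\le(1-24Z(v)\delta+\delta)N(v).
\end{equation}
Set $M(v)=\ceil{L(v)}$, and set $M(v)=1$ for trivial $v$. Then for every $v$,
\begin{equation}\label{eq:M}
(1-24Z(v)\delta)N(v)\le M(v)\le N(v).
\end{equation}
The permitted loss is proportional to $Z(v)$, so the contraction in Lemma~\ref{lem:contract} leaves some slack at every node.

\begin{lemma}\label{lem:slack}
For nontrivial $v$, we have $\sum_{d\in W(v)}2^dM(v'_d)M(v''_d)\ge(1+\delta)L(v)$.
\end{lemma}

\begin{proof}
Write $Z=Z(v)\ge1$. By~\eqref{eq:M}, \eqref{eq:contract} and $12\sqrt3<21$, each summand is at least $(1-21Z\delta)2^dN(v'_d)N(v''_d)$. By Lemma~\ref{lem:window}, the sum is at least $(1-21Z\delta)(1-\delta)N(v)\ge(1-22Z\delta)N(v)$. On the other hand, \eqref{eq:L} gives $(1+\delta)L(v)\le(1-24Z\delta+2\delta)N(v)\le(1-22Z\delta)N(v)$.
\end{proof}

The next lemma turns this inequality into Step~(II) of Procedure~$\psi_v$.

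\begin{lemma}\label{lem:dispatch}
Let $L>0$ be short and $M=\ceil L$. Let $W$ be an ordered list of at most $2^t$ indices. For each $d\in W$, let $A_{d,1},A_{d,2},A_{d,3}$ be short integers with product $P_d$. Suppose that $\sum_dP_d\ge(1+\delta)L$, and that $L$ and all $P_d$ are at most $2^\Lambda$, where $\Lambda\ge1$. Then there is an injection
\[
\iota:[M]\to\bigsqcup_{d\in W}[A_{d,1}]\times[A_{d,2}]\times[A_{d,3}]
\]
that can be evaluated, inverted, and tested for membership in its image in time $O(\Lambda)+|W|t^{O(1)}$.
\end{lemma}

\begin{proof}
Put $e=\max\{0,\floor{\log L}-2t\}$, so that $M\le2^{e+2t+1}$. Define
\[
Q_d=\min\{\floor{P_d/2^e},2^{2t+1}\}\quad\text{and}\quad S_d=\sum_{d'<d}Q_{d'}.
\]
We claim that $2^e\sum_dQ_d\ge M$. This is clear if some $Q_d$ equals $2^{2t+1}$. Otherwise, rounding loses nothing if $e=0$, and loses at most $|W|2^e\le2^t\delta^2L=\delta L$ if $e>0$. So $2^e\sum_dQ_d$ is an integer that is at least $L$, and the claim follows.

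Given $X\in[M]$, find the unique $d$ with $S_d\le\floor{X/2^e}<S_d+Q_d$. Then $Y=X-2^eS_d$ lies in $[2^eQ_d]\subseteq[P_d]$.

Write $A_{d,i}=K_i2^{e_i}$. Cut the lowest $e_1+e_2+e_3$ bits of $Y$ into strings $s_1,s_2,s_3$ of lengths $e_1,e_2,e_3$. The remaining high part of $Y$ is less than $K_1K_2K_3$; expand it into mixed-radix digits $h_i\in[K_i]$. The map $\pi_d(Y)=(h_i2^{e_i}+s_i)_{i=1,2,3}$ is a bijection from $[P_d]$ onto the $d$-th box. Set $\iota(X)=(d,\pi_d(Y))$.

All arithmetic is on $O(t)$-bit numbers, and the other $O(\Lambda)$ bits are only copied and compared. Each step can be reversed in the same time. A point $(d,\pi_d(Y))$ is in the image exactly when $Y<U_d\triangleq\max\{0,\min\{2^eQ_d,M-2^eS_d\}\}$.
\end{proof}

\subsection{Running Time of the Enumeration}\label{sec:enum}

\begin{proposition}\label{prop:psi}
There is an absolute integer constant $\kappa\ge1$ such that, for every type $v$ of length at most $n$, the map $\psi_v$ is an injection $[M(v)]\to\cS(v)$ that can be evaluated, inverted, and tested for membership in its image in time $O(n+n^{5/6}t^\kappa)$. Moreover, $M(v)\ge(1-12n\delta)N(v)$.
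\end{proposition}

\begin{proof}
The bound on $M(v)$ follows from~\eqref{eq:Z} and~\eqref{eq:M}. For nontrivial $v$, Lemma~\ref{lem:slack} allows us to apply Lemma~\ref{lem:dispatch} with $L=L(v)$, $W=W(v)$, $\Lambda=3Z(v)$ and the boxes $[2^d]\times[M(v'_d)]\times[M(v''_d)]$. Injectivity of $\psi_v$ then follows from~\eqref{eq:split} by induction on the length. To invert, we split the word, invert the two recursive calls, and invert $\iota$. The word is outside the image exactly when one of these steps fails.

At a node $\nu$, we compute $O(\sqrt{Z(\nu)t})$ values of $M(\cdot)$, and apply Lemmas~\ref{lem:dispatch} and~\ref{lem:runs} once each. The recursion uses a stack on one tape. The data of the node occupy $O(Z(\nu)+t)$ bits and are moved a bounded number of times. So the node costs $O(Z(\nu)+\sqrt{Z(\nu)}\,t^\kappa)$, for a suitable $\kappa$. Since $\sqrt{Z(\nu)}\le Z(\nu)^{5/6}$, Lemma~\ref{lem:contract} bounds the total by $O(n+n^{5/6}t^\kappa)$. Converting to or from run-length form at the root takes time $O(n)$.
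\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enum}]
Take $\eta=1/(6\kappa)$, $t=\ceil{n^\eta}+\ceil{\log(24n)}$ and $M=M(n-w,w)$. Then $t^\kappa=O(n^{1/6})$ and $12n\delta\le\epsilon/2$, so $N\le(1+\epsilon)M$. Proposition~\ref{prop:psi} gives (i) and (ii) for any bijection $\Psi$ that extends $\psi_{(n-w,w)}$.

We define such extensions $\Psi_v$ by induction on the length, with $\Psi_v=\psi_v$ for trivial $v$. For nontrivial $v$, abbreviate $N'=N(v'_d)$, $M'=M(v'_d)$, and similarly $N''$, $M''$. By~\eqref{eq:split}, the set $\Omega=\bigsqcup_{d\in D(v)}[2^d]\times[N']\times[N'']$ has $N(v)$ elements. Define $\pi_d$ as in Lemma~\ref{lem:dispatch} for all $d\in D(v)$, and put $U_d=0$ for $d\notin W(v)$. For each $d$, the triples outside the image of $\iota$ form three disjoint sets:
\[
\{\pi_d(Y):U_d\le Y<2^dM'M''\},\qquad[2^d]\times([N']\setminus[M'])\times[N''],\qquad[2^d]\times[M']\times([N'']\setminus[M'']).
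\]
List the first set by $Y$ and the other two lexicographically, and concatenate the lists over all $d$. Assigning the entries to $M(v),\ldots,N(v)-1$ extends $\iota$ to a bijection $[N(v)]\to\Omega$. Exact integer arithmetic evaluates and inverts it in time $n^{O(1)}$.

If $X$ is sent to $(d,\bff,X',X'')$, let $\Psi_v(X)$ be the merge of $\bff$, $\Psi_{v'_d}(X')$ and $\Psi_{v''_d}(X'')$. This is a bijection extending $\psi_v$. A tree has $O(n)$ nodes by Lemma~\ref{lem:contract}, so (iii) holds. In both directions, we recognize in time $O(n)$ whether the case $X<M$ applies. The average time is thus $O(n)+\epsilon n^{O(1)}=O(n)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:enum} has three further consequences.
\begin{enumerate}[(i)]
\item {\em Block codes.} With no prefix at all, we can encode $\floor{\log M}$ bits in worst-case time $O(n)$. This equals the maximum $\floor{\log N}$ unless $N<(1+\epsilon)2^{\floor{\log N}}$, in which case at most one bit is lost.
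\item {\em Word operations.} Arithmetic coding takes $\Theta(n)$ operations on a random-access machine with $\Theta(\log n)$-bit words. On that machine, with packed input and output, our schemes take $O(n/\log n)$ operations: as in~\cite{HPV}, a table of size $O(\sqrt n)$ lets one simulate $\Theta(\log n)$ Turing machine steps per lookup.
\item {\em Sampling.} Draw $X$ uniformly from $[U]$, where $U=\floor{(1+\epsilon)M}\ge N$. The algorithm of~\cite{Lumbroso} does this with at most $\log U+2$ random bits on average. The first $\ceil{\log U}$ bits can be read in one pass, and each further bit costs time $O(n)$. Output $\Psi(X)$ if $X<N$, and restart otherwise; $N$ has to be computed only when $X\ge M$. This samples a uniform word of weight $w$ in average time $O(n)$ from $\log N+2+o(1)$ random bits, compared with $(1+O(1/\log n))\log N$ in~\cite{BD}.
\end{enumerate}
\end{remark}

\section{Balancing Schemes over Non-Binary Alphabets}\label{sec:nonbinary}

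A word in $[r]^n$ is {\em balanced} if its symbols sum to $n(r-1)/2$, which we assume to be an integer.

\begin{theorem}\label{thm:nonbinary}
Fix $r\ge2$. Let $\cA\subseteq[r]^n$ be the set of balanced words, or the set of words of any prescribed composition. Then there are a short integer $M\ge(1-2^{-n^{\Omega(1)}})|\cA|$ and an injection $[M]\to\cA$ that is evaluated and inverted in worst-case time $O(n)$.
\end{theorem}

\begin{proof}
Take $t=\ceil{n^{\eta'}}+\ceil{\log(30r^2n^2)}$, where $\eta'>0$ is small enough that all terms $n^{5/6}t^{O(1)}$ below are $O(n)$.

A word of prescribed composition corresponds to $r-1$ binary words of prescribed types $v_i$. The first marks the positions of the largest symbol, the second marks the next symbol among the remaining positions, and so on. Let $M=\prod_iM(v_i)\ge(1-12rn\delta)|\cA|$. Cut an element of $[M]$ into $r-1$ parts in the manner of the map $\pi_d$, and apply Proposition~\ref{prop:psi} to each.

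For balanced words, let $\cA_j(\ell,s)$ be the set of words in $[j]^\ell$ with sum $s$, where $j\le r$ and $\ell\le n$. We first show that $|\cA_j(\ell,s)|/j^\ell$ can be computed with absolute error $\delta/3$ in time $t^{O(1)}$. We may assume $j\ge2$ and $\ell\ge1$. The ratio is $\Pr(T=s)$, where $T$ is the sum of $\ell$ independent uniform symbols. By Hoeffding's inequality, $\Pr(|T-\E T|>j\sqrt{\ell t})\le2\exp(-2t)\le\delta/8$. So if $|s-\E T|>j\sqrt{\ell t}$, we return zero. Otherwise, with $P=\ceil{2j\sqrt{\ell t}}+1$, the ratio is within $\delta/8$ of
\[
\Pr(T\equiv s\bmod P)=\frac1P\sum_{-P/2<h\le P/2}\varphi(2\pi h/P)^\ell\exp(-2\pi\mathrm{i}hs/P),
\]
where $\varphi$ is the characteristic function of one symbol. On $[-\pi,\pi]$ we have $|\varphi(x)|\le\exp(-\alpha x^2)$, for some $\alpha>0$ depending only on $r$. Hence the $h$-th term has modulus $\exp(-\Omega(h^2/t))$. Keeping only the terms with $|h|=O(t)$ changes the value by at most $\delta/8$, and each of these terms is computed by repeated squaring in time $t^{O(1)}$.

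Put $\beta_j=15(j-1)n\delta$. For $j\ge2$, we can now compute in time $t^{O(1)}$ a short number $L_j(\ell,s)\ge0$ with
\[
|\cA_j(\ell,s)|-\beta_jj^\ell\le L_j(\ell,s)\le\max\{0,|\cA_j(\ell,s)|-(\beta_j-\delta)j^\ell\}.
\]
Let $M_j=\ceil{L_j}$ and $M_1(\ell,s)=|\cA_1(\ell,s)|\in\{0,1\}$. We construct injections $[M_j(\ell,s)]\to\cA_j(\ell,s)$ by induction on $j$. There is nothing to do if $j=1$ or $L_j=0$. Otherwise, marking the positions of the symbol $j-1$ gives a bijection
\[
\cA_j(\ell,s)\to\bigsqcup_w\cS(\ell-w,w)\times\cA_{j-1}(\ell-w,s-(j-1)w).
\]
Let $W=\{0\le w\le\ell:|w-\ell/j|\le\sqrt{\ell t}\}$. By Hoeffding's inequality, at most $\delta j^\ell$ words have $w\notin W$. Using Proposition~\ref{prop:psi} and $\sum_w\binom\ell w(j-1)^{\ell-w}=j^\ell$, we obtain
\begin{align*}
\sum_{w\in W}M(\ell-w,w)\,M_{j-1}(\ell-w,s-(j-1)w)&\ge|\cA_j(\ell,s)|-(\delta+12n\delta+\beta_{j-1})j^\ell\\
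&\ge|\cA_j(\ell,s)|-(\beta_j-2\delta)j^\ell\ge(1+\delta)L_j(\ell,s).
\end{align*}
So Lemma~\ref{lem:dispatch} applies, with third factor $[1]$ and $\Lambda=n\log r$. We follow it by $\psi_{(\ell-w,w)}$ and the injection for $j-1$. Each of the $r-1$ levels takes time $O(n)+n^{5/6}t^{O(1)}$.

Finally, the distribution of $T$ is symmetric and unimodal, so the balanced words satisfy $|\cA|\ge r^n/(rn)$. Therefore $M_r(n,n(r-1)/2)\ge(1-15r^2n^2\delta)|\cA|$, as required.
\end{proof}

\section{Asymptotic Redundancy of Scheme A}\label{sec:schemeA}

Scheme~A complements the shortest initial segment of $\bx\in\{0,1\}^n$ that makes the word $\sq$-balanced. We use the following facts from~\cite[Secs.~III and IV]{DKN}. Let $R_n(\bc)$ be the number of distinct values, including the initial zero, taken by the running sum of $\bc$ with steps $\pm1$. Exactly $R_n(\bc)$ messages are sent to $\bc$ by this rule. Their prefixes have length $\log R_n(\bc)$, plus two flag bits if $\sq>0$. A message to which the rule does not apply has weight strictly between $n/2-\sq$ and $n/2+\sq$, and its prefix has length $O(\log n)$.

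\begin{proposition}\label{prop:A}
Let $\gamma$ be the Euler--Mascheroni constant. For $\sq=0$,
\[
\rho_A=\tfrac12\log n+\frac{1+\gamma/2}{\ln2}-\frac32+o(1),\qquad\frac{1+\gamma/2}{\ln2}-\frac32\approx0.359 .
\]
For constant $\sq>0$, the redundancy is larger by $2+o(1)$.
\end{proposition}

\begin{proof}
Let $\bc$ be uniform in $\B(n,\sq)$ and write $R_n=R_n(\bc)$. The exceptional messages form a fraction $O(n^{-1/2})$ of all messages, so $2^{-n}N\,\E R_n=1-O(n^{-1/2})$. Apart from the flag bits, we thus have
\[
\rho_A=\frac N{2^n}\E[R_n\log R_n]+o(1)=\frac12\log n+\frac{N\sqrt n}{2^n}\,\E\Big[\frac{R_n}{\sqrt n}\log\frac{R_n}{\sqrt n}\Big]+o(1).
\]
Here $N\sqrt n/2^n\to\sqrt{2/\pi}$. By the invariance principle for sampling without replacement~\cite[Thm.~24.1]{Billingsley}, $R_n/\sqrt n$ converges in law to the range $R$ of the standard Brownian bridge. By reflection, the running sum reaches a level $h\ge2\sq$ with probability $\binom n{n/2+h-\sq}/N=O(\exp(-(h-\sq)^2/n))$, and similarly for negative levels. This gives uniform integrability, so the expectation converges to $\E[R\log R]$.

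It is known~\cite{BPY} that $\E R^s=2(\pi/2)^{s/2}\xi(s)$, where $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$. In particular, $\E R=\sqrt{\pi/2}$. The logarithmic derivative at $s=1$ gives
\[
\sqrt{2/\pi}\;\E[R\ln R]=\tfrac12\ln\tfrac\pi2+\frac{\xi'(1)}{\xi(1)}=\tfrac12\ln\tfrac\pi2+1+\tfrac\gamma2-\tfrac12\ln4\pi=1+\tfrac\gamma2-\tfrac32\ln2 .
\]
Dividing by $\ln2$ completes the proof.
\end{proof}

\section{Conclusion}

Linear-time balancing need not cost any asymptotic redundancy. Specifically, we proved the following.
\begin{enumerate}[(i)]
\item For every $\sq$, a variable-length scheme attains the minimum average redundancy up to $O(1/n)$, in worst-case linear time.
\item Constant-weight words can be ranked and unranked exactly in average linear time. Over any fixed alphabet, all but a fraction $2^{-n^{\Omega(1)}}$ of the balanced words can be used as codewords in worst-case linear time.
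\item Scheme~A stays a constant above the minimum.
\end{enumerate}
These results are asymptotic, and we have not tried to optimize $\eta$ or the implied constants. Three questions remain.
\begin{enumerate}[(i)]
\item {\it Can Theorem~\ref{thm:enum} hold with $M=N$?} We do not obtain worst-case linear time on the last $N-M$ indices, which Schemes~D and~D$'$ never use. A positive answer would decide the inequality $X<\binom nw$ in linear time, by running $\Psi$ and $\Psi^{-1}$ with a clock and checking the results. We know of no such algorithm.
\item {\it Can complementing a single initial segment attain $\rho^*+o(1)$?} Scheme~D is not of this form, and Proposition~\ref{prop:A} only rules out choosing the shortest segment.
\item {\it Can the method be combined with error correction?} We have not addressed Scheme~C of~\cite{DKN}, since splitting does not preserve Hamming distance.
\end{enumerate}

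\begin{thebibliography}{99}
\bibitem{Arikan} E. Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, 2009.
\bibitem{BPY} P. Biane, J. Pitman, and M. Yor, ``Probability laws related to the Jacobi theta and Riemann zeta functions, and Brownian excursions,'' \emph{Bull. Amer. Math. Soc.}, vol.~38, 2001.
\bibitem{Billingsley} P. Billingsley, \emph{Convergence of Probability Measures}, 1st ed. Wiley, 1968.
\bibitem{BD} O. Bodini and F. Durand, ``First-order entropic sampling of words with prescribed letter counts in linear time,'' arXiv:2611.30332.
\bibitem{BZ} R. P. Brent and P. Zimmermann, \emph{Modern Computer Arithmetic}. Cambridge Univ. Press, 2010.
\bibitem{DKN} D. T. Dao, H. M. Kiah, and T. T. Nguyen, ``Average redundancy of variable-length balancing schemes \`a la Knuth,'' arXiv:2204.13831.
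\bibitem{Garivier} A. Garivier, ``The exhaustive Peres transform: Extraction and universal coding,'' arXiv:2610.26396.
\bibitem{HPV} J. Hopcroft, W. Paul, and L. Valiant, ``On time versus space and related problems,'' in \emph{Proc. FOCS}, 1975.
\bibitem{Immink97} K. A. S. Immink, ``A practical method for approaching the channel capacity of constrained channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~5, 1997.
\bibitem{IW} K. A. S. Immink and J. H. Weber, ``Very efficient balanced codes,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~28, no.~2, 2010.
\bibitem{Knuth} D. E. Knuth, ``Efficient balanced codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, no.~1, 1986.
\bibitem{Lumbroso} J. Lumbroso, ``Optimal discrete uniform generation from coin flips, and applications,'' arXiv:1304.1916.
\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.
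\bibitem{Pae} S. Pae, ``Peres-style recursive algorithms,'' arXiv:1805.04610.
\bibitem{Patrascu} M. P\u{a}tra\c{s}cu, ``Succincter,'' in \emph{Proc. FOCS}, 2008.
\bibitem{Peres} Y. Peres, ``Iterating von Neumann's procedure for extracting random bits,'' \emph{Ann. Statist.}, vol.~20, no.~1, 1992.
\bibitem{Ramabadran} T. V. Ramabadran, ``A coding scheme for $m$-out-of-$n$ codes,'' \emph{IEEE Trans. Commun.}, vol.~38, no.~8, 1990.
\bibitem{Ryabko98} B. Ryabko, ``Fast enumeration of combinatorial objects,'' \emph{Discrete Math. Appl.}, 1998; arXiv:cs/0601069.
\bibitem{Ryabko26} B. Ryabko, ``Arithmetic coding as a tool for accelerating constrained codes,'' arXiv:2612.50020.
\bibitem{Schalkwijk} J. P. M. Schalkwijk, ``An algorithm for source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~18, no.~3, 1972.
\bibitem{SI} V. Skachek and K. A. S. Immink, ``Constant weight codes: An approach based on Knuth's balancing method,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~32, no.~5, 2014.
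\bibitem{TER} I. Tal, T. Etzion, and R. M. Roth, ``On row-by-row coding for 2-D constraints,'' arXiv:0808.0596.
\bibitem{WI} J. H. Weber and K. A. S. Immink, ``Knuth's balanced codes revisited,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~4, 2010.
\end{thebibliography}

\end{document}
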